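\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Long gaps between sums of three cubefull numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked how many integers are not sums of at most three cubefull
numbers, and Beyer de Ryke recently showed that a positive proportion are
not. We prove that these exceptions occur in arbitrarily long runs. If
$G(X)$ is the longest gap between such sums that starts at or below $X$,
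then
\[
  G(X) \ge (\log\log X)^{2/3-\varepsilon}
\]
for every $\varepsilon>0$ and all large $X$. On the generalized Riemann
hypothesis the right hand side can be replaced by
$(\log X)^{2/17-\varepsilon}$. The gaps are also unbounded for sums of a
$k_1$-full, a $k_2$-full and a $k_3$-full number whenever
$1/k_1+1/k_2+1/k_3 \le 1$.
\end{abstract}
\maketitle

\section{Introduction}
A positive integer is \emph{$k$-full} if each of its prime factors divides
it at least $k$ times, and \emph{cubefull} if it is $3$-full. Write
\[
  (s_1,s_2,s_3,\ldots)=(1,2,3,8,9,10,16,17,18,24,25,27,\ldots)
\]
for the sums of one, two or three cubefull numbers, and put
\[
  G(X)=\max_{s_n \le X}\,(s_{n+1}-s_n).
\]
Erd\H{o}s \cite{Erdos} posed two questions for each $r \ge 3$ (see also
\cite[Problem 940]{Bloom}): are there infinitely many integers which are
not sums of at most $r$ numbers that are $r$-full, and do the sums have
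density zero? For $r=2$ the density is zero by a theorem of Baker and
Br\"udern \cite{BB}. In that case Kalmynin and Konyagin \cite{KK} found
gaps of length $\gg \log X/(\log\log X)^2$, not far from the gaps of
length $\gg \log X$ which Richards \cite{Richards} constructed between
sums of two squares.

These results rest on the multiplicative theory of binary quadratic
forms, which has no counterpart for $r=3$. Counting does not help either.
By Erd\H{o}s and Szekeres \cite{ES} there are about $4.659\,X^{1/3}$
cubefull numbers up to $X$, so on average an integer has about twelve
unordered representations. The first question for $r=3$ was answered only
recently by Beyer de Ryke \cite{BdR}, who used cubic characters and
Chebotarev's theorem to show that the sequence $(s_n)$ has upper density
less than $1$. This is compatible with $G(X)$ being bounded. Density zero
would force unbounded gaps, but it is not expected, since sums of three
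positive cubes should already have positive density \cite{DHL}.

For one fixed form $a_1x_1^3+a_2x_2^3+a_3x_3^3$ with positive
coefficients and nonnegative variables, Ghidelli \cite{Ghidelli} obtained
gaps of length
\begin{equation}
\label{ghid}
  \gg_{a_1,a_2,a_3} \frac{\sqrt{\log X}}{(\log\log X)^2}.
\end{equation}
The sequence $(s_n)$ is the union of the value sets of infinitely many
such forms. We prove that it too has unbounded gaps. To our knowledge no
lower bound for $G(X)$ tending to infinity was known before.

\begin{theorem}
\label{main}
Let $\varepsilon>0$. For all sufficiently large $X$,
\[
  G(X) \ge (\log\log X)^{2/3-\varepsilon}.
\]
Moreover, for every $K \in \N$ the set of $n$ for which none of
$n+1,\ldots,n+K$ is a sum of at most three cubefull numbers has positive
lower density.
\end{theorem}

\begin{theorem}
\label{grh}
Assume the Riemann hypothesis for the $L$-functions of all Hecke
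characters of $\Q(\sqrt{-3})$, and let $\varepsilon>0$. For all
sufficiently large $X$,
\[
  G(X) \ge (\log X)^{2/17-\varepsilon}.
\]
\end{theorem}

The qualitative part of Theorem \ref{main} also holds for mixed
exponents. The triples which need an argument are $(3,3,3)$, $(2,4,4)$ and
$(2,3,6)$.

\begin{theorem}
\label{mixed}
Let $k_1,k_2,k_3 \ge 2$ be integers with $1/k_1+1/k_2+1/k_3 \le 1$, and
let $K \in \N$. Consider the integers $m_1+m_2+m_3$, where each $m_i$ is
zero or $k_i$-full. The set of $n$ for which none of $n+1,\ldots,n+K$ has
this form has positive lower density.
\end{theorem}

\begin{remark}
We do not decide whether $(s_n)$ has density zero, and we prove nothing
about $r \ge 4$. The bounds in Theorems \ref{main} and \ref{grh} are
weaker than \eqref{ghid}, and we do not expect them to be sharp.
\end{remark}

It is useful to recall how \eqref{ghid} is proved, since we keep its
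framework. Put $d=a_1a_2a_3$. For a prime $p \equiv 1 \pmod 3$ not
dividing $d$, the congruence
$a_1x_1^3+a_2x_2^3+a_3x_3^3 \equiv n \pmod p$ has
\[
  p^2\left(1-\frac{t_d(p)}{\sqrt p}+O\Big(\frac1p\Big)\right)
  \quad\text{or}\quad
  p^2\left(1+O\Big(\frac1p\Big)\right)
\]
solutions, according as $p$ divides $n$ or not. Here $t_d(p) \in [-2,2]$
is a normalized trace of Frobenius. Take disjoint sets
$\cP_1,\ldots,\cP_K$ of large primes with $t_d(p) \ge 1$, and let $n$ run
through the progression in which every $p \in \cP_j$ divides $n+j$. If
each sum $\sum_{p \in \cP_j}p^{-1/2}$ is a large multiple of $\log K$,
then on average $n+1,\ldots,n+K$ have less than one representation between
them, and a gap results.

The difficulty with cubefull numbers is that $t_d(p)$ depends on the cubic
character of $d$ modulo $p$, and its three possible values add up to zero.
A prime which makes the values of one form rarer thus makes those of other
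forms more frequent. One can keep to primes modulo which all small primes
are cubes, and this is how we prove Theorem \ref{mixed}. But such primes
are very sparse.

For Theorems \ref{main} and \ref{grh} we instead put a prime
$p \in (Z,2Z]$ into $\cP_j$ at random, with probability roughly
proportional to
\begin{equation}
\label{square}
  \Big(B+\sum_{e \in \cD}t_e(p)\Big)^2 .
\end{equation}
The set $\cD$ consists of $B^2$ integers which represent, modulo cubes,
the values of $d$ for all forms with small coefficients. Multiply
\eqref{square} by $t_d(p)$, expand the square and average over $p$. The
constant and the quadratic part give products of an odd number of traces.
These involve only Hecke characters of infinite order, so they average to
zero. The linear part has a positive average if $d$ is represented in
$\cD$, and average zero otherwise. So all the forms with small
coefficients are suppressed together, and no form is favoured as long as
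$d$ is within reach of the prime ideal theorem. The forms beyond that
range have such large coefficients that a trivial bound suffices.

The weight \eqref{square} is of the kind used in the resonance method
\cite{Sound}, and random choices of residue classes are familiar from work
on gaps between primes such as \cite{FGKMT}.

\smallskip
\emph{Notation:} The letter $p$ denotes a prime, and $\rad(n)$ is the
product of the distinct prime factors of $n$. We write $\E$ for
expectation and $J(\cdot,\cdot)$ for the Jacobi sum as defined in
\cite{IR}. The parameters of Sections \ref{sec2} and \ref{sec3} are listed
in Appendix \ref{table}.

\section{Long gaps between sums of three cubefull numbers}
\label{sec2}
This section contains the proof of Theorem \ref{main}. Let
\[
  \cA=\{s^4t^5 : s,t \in \N,\ st \text{ squarefree}\}.
\]
Every cubefull number is $ax^3$ for a unique pair $a \in \cA$, $x \in \N$.
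For $\ba=(a_1,a_2,a_3) \in \cA^3$ put
\[
  d(\ba)=a_1a_2a_3, \qquad r(\ba)=\rad(d(\ba)), \qquad
  w(\ba)=d(\ba)^{-1/3}.
\]
For $p \mid r(\ba)$ let $\beta_p(\ba)=3p$ if $p$ divides all three $a_i$,
and $\beta_p(\ba)=3$ otherwise. Set
\[
  W(\ba)=w(\ba)\prod_{p \mid r(\ba)}\beta_p(\ba).
\]

\begin{lemma}
\label{weights}
Let $0<\theta<1/3$. Then $\sum_{\ba \in \cA^3}W(\ba)$ converges, and for
all $R \ge 1$,
\[
  \sum_{\substack{\ba \in \cA^3\\ r(\ba)>R}}W(\ba) \ll_\theta R^{-\theta}.
\]
\end{lemma}
\begin{proof}
With $u_p=p^{-4/3}+p^{-5/3}$ we have
\[
  \sum_{\ba \in \cA^3}W(\ba)r(\ba)^\theta
  =\prod_p\Big(1+3p^\theta\big(3u_p+3u_p^2+pu_p^3\big)\Big).
\]
The factors are $1+O(p^{\theta-4/3})$, so the product converges. Both
assertions follow.
\end{proof}

For $q \in \N$ and $n \in \Z$ define the local density
\[
  \sigma_q(\ba,n)=q^{-2}\,\#\{\mathbf x \in (\Z/q\Z)^3 :
  a_1x_1^3+a_2x_2^3+a_3x_3^3 \equiv n \ (\mathrm{mod}\ q)\}.
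\]
It is multiplicative in $q$. Given $K$, put
\[
  T(Q,y)=\sum_{j=1}^K\ \sum_{\ba \in \cA^3}w(\ba)\,\sigma_Q(\ba,y+j).
\]
The next lemma extends the counting step of \cite{Ghidelli} to our
infinite family of forms.

\begin{lemma}
\label{count}
There is an absolute constant $C$ with the following property. If
$T(Q,y) \le 1/64$ and $X \ge C(KQ)^{18}$, then for at least $X/(2Q)$
positive integers $n \le X$ none of $n+1,\ldots,n+K$ is a sum of at most
three cubefull numbers.
\end{lemma}
\begin{proof}
Take $C \ge 8$. There are at least $X/Q-1 \ge 7X/(8Q)$ positive integers
$n \le X$ with $n \equiv y \pmod Q$. Call such an $n$ \emph{bad} if
\begin{equation}
\label{rep}
  n+j=a_1x_1^3+a_2x_2^3+a_3x_3^3
\end{equation}
for some $1 \le j \le K$, $\ba \in \cA^3$ and $x_i \ge 0$. We write a
summand equal to zero with $a_i=1$ and $x_i=0$. Every summand is at most
$2X$. Let $A=2X/Q^3 \ge 1$.

Suppose first that all $a_i \le A$. Then $x_i$ lies in $[0,U_i]$, where
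$U_i=(2X/a_i)^{1/3} \ge Q$. This interval contains at most $2U_i/Q$
members of any residue class modulo $Q$. The number of $n$ which are bad
in this way is therefore at most
\[
  \sum_{j=1}^K\sum_{\ba}Q^2\sigma_Q(\ba,y+j)\,
  \frac{8 \cdot 2X\,w(\ba)}{Q^3}
  =\frac{16X}{Q}\,T(Q,y) \le \frac{X}{4Q}.
\]

The series $\sum_{a \in \cA}a^{-4/15}$ converges. Hence there are
$O(X^{1/3})$ possible summands in all, and those with $a>A$ number at most
\[
  (2X)^{1/3}\sum_{a \in \cA,\ a>A}a^{-1/3} \ll X^{1/3}A^{-1/15}.
\]
So $O(XA^{-1/15})$ triples of summands have some $a_i>A$, and each of
them satisfies \eqref{rep} for at most $K$ values of $n$. Since
$A \ge C(KQ)^{15}$, they account for at most $X/(8Q)$ bad values of $n$ if
$C$ is large enough. At least $X/(2Q)$ values remain.
\end{proof}

We now express the local densities in terms of Hecke characters of
$\Q(\omega)$, where $\omega=e^{2\pi i/3}$. An ideal of $\Z[\omega]$
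coprime to $3$ has a unique generator $\alpha \equiv 1 \pmod 3$, and
\[
  \psi((\alpha))=\alpha/|\alpha|
\]
defines a Hecke character modulo $3$ of infinite order. For $m \in \N$ let
$\chi_m(\fp)=(m/\fp)_3$ be the cubic residue symbol, which is zero if
$\fp \mid m$. By cubic reciprocity $\chi_m$ is a Hecke character modulo
$9\rad(m)$. It is principal if $m$ is a cube and has order $3$ otherwise.
We have $\chi_m\chi_{m'}=\chi_{mm'}$ and $\overline{\chi_m}=\chi_{m^2}$.

For $d \in \N$ and a prime $p \equiv 1 \pmod 3$ with
$(p)=\fp\overline{\fp}$, define
\[
  \psi_d=\psi\,\overline{\chi_d}, \qquad
  t_d(p)=\psi_d(\fp)+\psi_d(\overline{\fp}).
\]
The two terms are complex conjugates, so $t_d(p) \in [-2,2]$. If
$p \mid d$ then $t_d(p)=0$.

\begin{lemma}
\label{local}
Let $p \equiv 1 \pmod 3$ and $\ba \in \cA^3$. If $p \nmid r(\ba)$, then
\[
  \sigma_p(\ba,0)=1-\frac{p-1}{p^{3/2}}\,t_{d(\ba)}(p),
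  \qquad
  \sigma_p(\ba,n) \le 1+\frac8p \quad (p \nmid n).
\]
If $p \mid r(\ba)$, then $\sigma_p(\ba,n) \le \beta_p(\ba)$ for all $n$.
\end{lemma}
\begin{proof}
Let $p \nmid r(\ba)$ and $\chi=(\cdot/\fp)_3$. By
\cite[\S8.7, Theorem 5]{IR} the number of solutions differs from $p^2$ by
at most $8p$ if $p \nmid n$, and for $n=0$ it equals
\[
  p^2+2(p-1)\re\big(\overline{\chi}(d(\ba))J(\chi,\chi)\big);
\]
see also \cite[\S4]{Ghidelli}. By \cite[\S9.4, Lemma 1]{IR},
$J(\chi,\chi)$ is the generator of $\fp$ congruent to $-1$ modulo $3$.
Thus $J(\chi,\chi)=-\sqrt p\,\psi(\fp)$, which gives the formula for
$\sigma_p(\ba,0)$.

Now let $p \mid r(\ba)$. If $p \nmid a_i$ for some $i$, then each choice
of the other two variables leaves at most three values of $x_i$, so
$\sigma_p \le 3$. In any case $\sigma_p \le p$.
\end{proof}

For $Z \ge 3$ let $\cP$ be the set of primes $p \equiv 1 \pmod 3$ in
$(Z,2Z]$. For a function $f$ on $\cP$ write
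\[
  \langle f\rangle=\frac1Z\sum_{p \in \cP}f(p)\log p.
\]
For $\xi=\psi^\ell\chi_m$ put $\iota(\xi)=1$ if $\ell=0$ and $m$ is a
cube, and $\iota(\xi)=0$ otherwise. For $\Delta \ge 3$ let
\[
  \delta(Z,\Delta)=\sup\Big|\frac1Z\sum_{p \in \cP}
  \big(\xi(\fp)+\xi(\overline{\fp})\big)\log p-\iota(\xi)\Big|,
\]
where the supremum is over $|\ell| \le 3$ and all $m \in \N$ with
$\rad(m) \le \Delta$.

\begin{lemma}
\label{pnt}
There is an absolute constant $c>0$ such that
\begin{equation}
\label{uncond}
  \delta(Z,\Delta) \ll (\log Z\Delta)^4
  \exp\Big(-\frac{c\log Z}{\sqrt{\log Z}+\log\Delta}\Big).
\end{equation}
Under the hypothesis of Theorem \ref{grh},
\begin{equation}
\label{cond}
  \delta(Z,\Delta) \ll Z^{-1/2}(\log Z)(\log Z\Delta).
\end{equation}
\end{lemma}
\begin{proof}
The primitive character $\xi^*$ inducing $\xi$ has analytic conductor
$O(\Delta^2)$. If $\iota(\xi)=0$, then $\xi^*$ has order $3$ or infinite
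order. So it is not real, and the classical zero-free region
\cite[Theorem 5.35]{IK} for its $L$-function contains no exceptional zero.
If $\iota(\xi)=1$, the $L$-function is the zeta function of $\Q(\omega)$.
The prime number theorem \cite[Theorem 5.13]{IK} therefore shows that
\[
  \frac1Z\sum_{Z<N\mathfrak a \le 2Z}
  \xi^*(\mathfrak a)\Lambda(\mathfrak a)-\iota(\xi)
\]
satisfies the bound \eqref{uncond}. On the Riemann hypothesis it satisfies
the bound \eqref{cond}, by \cite[Theorem 5.15]{IK}. Removing higher prime
powers, inert primes and the primes dividing $3m$ changes this expression
by $O(Z^{-1/2}+Z^{-1}\log\Delta)$, which both bounds absorb.
\end{proof}

Fix $\theta$ with $1/4 \le \theta<1/3$, and let $K$ be large in terms of
$\theta$. Implied constants may depend on $\theta$ from now on. Put
\[
  L=\log K, \qquad R=(KL)^{1/\theta}.
\]
Let $\cD$ be the set of cubefree $e \in \N$ with $\rad(e) \le R$, and let
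\[
  B=(\#\cD)^{1/2}, \qquad D=\exp(20LB).
\]
The set $\cD$ contains the squarefree numbers up to $R$. The number of its
elements with a given radical $n$ is the number of divisors of $n$. Hence
$R/2 \le B^2 \le R(1+\log R)$, and so
\begin{equation}
\label{sizes}
  B=K^{1/(2\theta)+o(1)}, \qquad K \le B^{2/3}, \qquad L \le \log B,
  \qquad R \le D.
\end{equation}
For $p \in \cP$ define
\[
  S(p)=\sum_{e \in \cD}t_e(p), \qquad
  g(p)=\frac LB\big(B+S(p)\big)^2 \ge 0.
\]

\begin{lemma}
\label{resonance}
Suppose that
\begin{equation}
\label{hyp}
  \delta(Z,D^3) \le \frac{1}{LB^3}.
\end{equation}
Then $\langle g\rangle \le 2LB$, and for every $d \in \N$,
\[
  \langle g\,t_d\rangle \ge
  \begin{cases}
    2L-9 & \text{if } \rad(d) \le R,\\
    -9 & \text{if } R<\rad(d) \le D,\\
    -4LB & \text{if } \rad(d)>D.
  \end{cases}
\]
\end{lemma}
\begin{proof}
Write $\delta=\delta(Z,D^3)$, and let $d,e,f$ have radicals at most $D$.
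Each of $t_d(p)$, $t_d(p)t_e(p)$ and $t_d(p)t_e(p)t_f(p)$ is a sum of
terms $\xi(\fp)+\xi(\overline{\fp})$, where $\xi=\psi^\ell\chi_m$ with
$|\ell| \le 3$ and $\rad(m) \le D^3$. For $t_d$ there is one term and for
$t_dt_et_f$ there are four. In all of these $\ell$ is odd, so
\[
  |\langle t_d\rangle| \le \delta, \qquad
  |\langle t_dt_et_f\rangle| \le 4\delta.
\]
For $t_dt_e$ the two characters are $\psi_d\psi_e$, which has $\ell=2$,
and $\psi_d\overline{\psi_e}=\chi_{d^2e}$. Thus $\langle t_dt_e\rangle$ is
within $2\delta$ of $1$ if $d/e$ is a rational cube, and within $2\delta$
of $0$ otherwise. The trivial character gives
$\langle 1\rangle \le (1+\delta)/2$.

The quotient of two distinct elements of $\cD$ is never a cube. Therefore
\begin{align*}
  \langle g\rangle
  &=L\big(B\langle 1\rangle+2\langle S\rangle
    +B^{-1}\langle S^2\rangle\big)\\
  &\le L\Big(\frac{1+\delta}{2}B+2B^2\delta+B+2B^3\delta\Big)
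  \le \frac32LB+5 \le 2LB.
\end{align*}
Since $g \ge 0$ and $t_d \ge -2$, this gives
$\langle g\,t_d\rangle \ge -4LB$ for all $d$.

Now let $\rad(d) \le D$. Put $\kappa=1$ if $d/e$ is a cube for some
$e \in \cD$, and $\kappa=0$ otherwise. From
\[
  \langle g\,t_d\rangle
  =L\big(B\langle t_d\rangle+2\langle S\,t_d\rangle
   +B^{-1}\langle S^2t_d\rangle\big)
\]
we obtain
\[
  |\langle g\,t_d\rangle-2L\kappa| \le L\delta\,(B+4B^2+4B^3) \le 9.
\]
If $\rad(d) \le R$, then the cubefree part of $d$ lies in $\cD$, so
$\kappa=1$. This proves the first two cases.
\end{proof}

\begin{lemma}
\label{choice}
Suppose that $Z \ge B^8$ and that \eqref{hyp} holds. Then there are
$Q \in \N$ and $y \in \Z$ with
\[
  T(Q,y) \le \frac1{64}, \qquad \log Q \ll KLB\,Z^{1/2}\log Z.
\]
\end{lemma}
\begin{proof}
For $p \in \cP$ put
\[
  \rho_p=\frac{p^{3/2}}{p-1} \cdot \frac{g(p)\log p}{Z}.
\]
Since $|S| \le 2B^2$, we have $g \le 9LB^3$. By \eqref{sizes} and
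$Z \ge B^8$ it follows that
\[
  K\rho_p \ll KLB^3Z^{-1/2}\log Z \ll B^{-1/3}(\log B)^2.
\]
So $K\rho_p \le 1$, as $K$ is large.

Label the primes in $\cP$ independently at random. The prime $p$ receives
each of the labels $1,\ldots,K$ with probability $\rho_p$, and stays
unlabelled with probability $1-K\rho_p$. Let $Q$ be the product of the
labelled primes. By the Chinese Remainder Theorem there is a $y$ such that
$y \equiv -i \pmod p$ whenever $p$ has label $i$.

Fix $1 \le j \le K$ and $\ba \in \cA^3$, and write $d=d(\ba)$. By
multiplicativity and independence,
\[
  \E\,\sigma_Q(\ba,y+j)=\prod_{p \in \cP}
  \Big(1-K\rho_p+\rho_p\sum_{i=1}^K\sigma_p(\ba,j-i)\Big),
\]
and all the factors are nonnegative. We bound them by Lemma \ref{local}.
Let $p \nmid d$. Since $p>K$, the difference $j-i$ is divisible by $p$
only for $i=j$. So the factor at $p$ is at most
\[
  1-\rho_p\frac{p-1}{p^{3/2}}\,t_d(p)+\frac8p
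  \le \exp\Big(-\frac{g(p)t_d(p)\log p}{Z}+\frac8p\Big).
\]
If $p \mid d$, the factor is at most $\beta_p(\ba)$, and $t_d(p)=0$. As
$\sum_{p \in \cP}1/p \le 1$, we conclude that
\[
  w(\ba)\,\E\,\sigma_Q(\ba,y+j)
  \le e^8\,W(\ba)\exp\big(-\langle g\,t_{d(\ba)}\rangle\big).
\]

Sum this over $j$ and $\ba$, treating the ranges $r(\ba) \le R$,
$R<r(\ba) \le D$ and $r(\ba)>D$ separately. Lemmas \ref{weights} and
\ref{resonance} give
\[
  \E\,T(Q,y) \ll K\big(e^{-2L}+R^{-\theta}+D^{-\theta}e^{4LB}\big).
\]
Here $e^{-2L}=K^{-2}$ and $R^{-\theta}=1/(KL)$. Since $\theta \ge 1/4$,
the last term in the bracket is at most $e^{-LB} \le K^{-2}$. Hence
$\E\,T(Q,y) \ll 1/L$, and for large $K$ the event $T(Q,y)>1/64$ has
probability less than $1/2$.

Finally,
\[
  \E\log Q=K\sum_{p \in \cP}\rho_p\log p
  \ll K\langle g\rangle Z^{1/2}\log Z \ll KLB\,Z^{1/2}\log Z,
\]
and $\log Q$ exceeds twice its expectation with probability at most $1/2$.
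So some labelling has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $Z$ by $\log Z=B(\log B)^4$. By \eqref{sizes} we have
$\log D \ll B\log B$, so \eqref{uncond} gives
\[
  \delta(Z,D^3) \ll B^5\exp\big(-c'(\log B)^3\big)
\]
for some $c'>0$. Thus \eqref{hyp} holds for large $K$, and Lemma
\ref{choice} provides $Q$ and $y$ to which Lemma \ref{count} applies. This
proves the second assertion for all large $K$, and hence for all $K$.

For the first assertion we may suppose that $\varepsilon<1/6$. Choose
$\theta$ with $1/3-\varepsilon/2<\theta<1/3$, and take
$K=\lceil(\log\log X)^{2/3-\varepsilon}\rceil$. Then
\[
  \log\log\big(C(KQ)^{18}\big) \ll \log Z=K^{1/(2\theta)+o(1)}
  =o(\log\log X).
\]
So $X \ge C(KQ)^{18}$ for large $X$. By Lemma \ref{count} there is a
positive $n \le X$ such that none of $n+1,\ldots,n+K$ belongs to the
sequence $(s_i)$. Since $s_1=1$, it follows that $G(X)>K$.
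\end{proof}

\section{Longer gaps on the generalized Riemann hypothesis}
\label{sec3}
In the proof just given, $Z$ had to be exponentially large in $B$ because
\eqref{uncond} says nothing unless $\log Z$ exceeds $\log\Delta$. With
\eqref{cond}, a power of $B$ is enough.

\begin{proof}[Proof of Theorem \ref{grh}]
Take $Z=(B\log B)^8$. Since $\log D \ll B\log B$, the bound \eqref{cond}
gives
\[
  \delta(Z,D^3) \ll \frac{B(\log B)^2}{(B\log B)^4}
  =\frac{1}{B^3(\log B)^2}.
\]
As $L \le \log B$, this implies \eqref{hyp} for large $K$. Lemma
\ref{choice} yields $Q$ and $y$ with $T(Q,y) \le 1/64$ and
\[
  \log Q \ll KB^5(\log B)^6=K^{1+5/(2\theta)+o(1)}.
\]
We may suppose that $\varepsilon<2/17$. Choose $\theta$ so close to $1/3$
that
\[
  \Big(\frac2{17}-\varepsilon\Big)\Big(1+\frac5{2\theta}\Big)<1,
\]
and take $K=\lceil(\log X)^{2/17-\varepsilon}\rceil$. Then
$\log(KQ)=o(\log X)$, and Lemma \ref{count} shows that $G(X)>K$ for large
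$X$.
\end{proof}

\section{Long gaps for mixed exponents}
\label{sec4}
We turn to Theorem \ref{mixed}. Let $\cA_k$ be the set of positive
integers in whose prime factorization all exponents lie between $k+1$ and
$2k-1$. Every $k$-full number is $ax^k$ for a unique pair $a \in \cA_k$,
$x \in \N$, and $\sum_{a \in \cA_k}a^{-1/k}$ converges. So there are
$O_k(X^{1/k})$ such numbers up to $X$. If $1/k_1+1/k_2+1/k_3<1$, the sums
therefore have density zero, and the theorem follows. The triple $(3,3,3)$
is covered by Theorem \ref{main}. We may thus assume that
\[
  (k_1,k_2,k_3)=(2,4,4) \quad\text{or}\quad (2,3,6).
\]

In this section $\ba$ runs over
$\cA_{k_1} \times \cA_{k_2} \times \cA_{k_3}$, and
$w(\ba)=\prod_i a_i^{-1/k_i}$. We define $r(\ba)$, $\sigma_q(\ba,n)$ and
$T(Q,y)$ as before, now for the polynomial $\sum_i a_ix_i^{k_i}$. In the
definitions of $\beta_p(\ba)$ and $W(\ba)$ we replace the factor $3$ by
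$6$. Then $\sigma_p(\ba,n) \le \beta_p(\ba)$ still holds for
$p \mid r(\ba)$. The sum $\sum_\ba W(\ba)$ converges, as its Euler factors
are $1+O(p^{-7/6})$.

\begin{lemma}
\label{split}
Let $p \equiv 1 \pmod{24}$ and $p \nmid r(\ba)$. Then
\[
  \sigma_p(\ba,0) \le 1+2p^{-1/2}, \qquad
  \sigma_p(\ba,n) \le 1+10/p \quad (p \nmid n).
\]
Moreover, for every $R \ge 1$ there is a set of primes
$p \equiv 1 \pmod{24}$ of positive lower relative density such that
\[
  \sigma_p(\ba,0) \le 1-p^{-1/2} \qquad\text{whenever } r(\ba) \le R.
\]
\end{lemma}
\begin{proof}
We use \cite[\S8.7, Theorem 5]{IR} again. The bound for $p \nmid n$
follows because $(k_1-1)(k_2-1)(k_3-1) \le 10$.

Let $k=k_3$ and $F=\Q(e^{2\pi i/k})$, which is an imaginary quadratic
field. Let $\chi$ be the $k$-th power residue character modulo a prime
$\fp$ of $F$ above $p$. There are exactly two triples of nontrivial
characters modulo $p$ with orders dividing $k_1,k_2,k_3$ and with trivial
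product, namely $(\chi^{k/k_1},\chi^{k/k_2},\chi)$ and its conjugate.
Since $\chi(-1)=1$, we get
\begin{equation}
\label{mixedzero}
  \sigma_p(\ba,0)=1-\frac{2(p-1)}{p^{3/2}}
  \re\Big(\overline{\chi}\big(a_1^{k/k_1}a_2^{k/k_2}a_3\big)\Psi(\fp)\Big),
\end{equation}
where $\Psi(\fp)=-J(\chi^{k/k_1},\chi^{k/k_2})/\sqrt p$ has modulus $1$.
This gives the bound for $n=0$.

By Weil \cite{Weil}, $\Psi$ extends to a Hecke character of $F$ with
infinity type $(\alpha/|\alpha|)^{\pm1}$. Let $M$ be the Galois number
field generated by the $24$th roots of unity and the twelfth roots of all
primes up to $R$. Every nonzero power of $\Psi \circ N_{M/F}$ has a
nontrivial angular infinity type. By Hecke's theorem \cite{Hecke}, the
values of $\Psi \circ N_{M/F}$ at the prime ideals of $M$ are therefore
equidistributed on the unit circle.

Almost all of these ideals lie above rational primes which split
completely in $M$. Hence a positive proportion of all primes $p$ split
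completely in $M$ and satisfy $\re\Psi(\fp) \ge 3/4$. For such a prime
$p>R$ we have $p \equiv 1 \pmod{24}$, and $\chi$ takes the value $1$ at
every prime up to $R$. If $r(\ba) \le R$, then \eqref{mixedzero} gives
\[
  \sigma_p(\ba,0) \le 1-\frac{3(p-1)}{2p^{3/2}} \le 1-p^{-1/2}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $H,R \ge 1$, to be chosen below. The sum of $p^{-1/2}$ over the set
of primes in the second part of Lemma \ref{split} diverges. So that set
has disjoint finite subsets $\cP_1,\ldots,\cP_K$, all of whose elements
exceed $R+K^2(H+1)^2$, with
\[
  H \le \sum_{p \in \cP_j}p^{-1/2} \le H+1 \qquad (1 \le j \le K).
\]
Let $Q$ be the product of all these primes, so that
$\sum_{p \mid Q}1/p \le 1$. Choose $y$ with $y \equiv -j \pmod p$ for all
$j$ and all $p \in \cP_j$. Lemma \ref{split} gives
\[
  T(Q,y) \le Ke^{10}\Big(e^{-H}\sum_{\ba}W(\ba)
  +e^{2H+2}\sum_{r(\ba)>R}W(\ba)\Big).
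\]
Choosing first $H$ and then $R$ sufficiently large, we obtain
$T(Q,y) \le 1/64$.

Now count bad $n$ as in Lemma \ref{count}, with a fixed cutoff $A$ for the
coefficients and with $X \to \infty$. If all $a_i \le A$, then
$U_i=(2X/a_i)^{1/k_i} \ge Q$ for large $X$, and $U_1U_2U_3=2Xw(\ba)$. So
these representations again account for at most $X/(4Q)$ bad values of
$n$. The others account for
\[
  O\Big(KX\sum_{i=1}^3\ \sum_{a \in \cA_{k_i},\ a>A}a^{-1/k_i}\Big)
\]
bad values, which is at most $X/(8Q)$ if $A$ is large in terms of $K$ and
$Q$. For all large $X$, at least $X/(2Q)$ integers $n \le X$ therefore
have the required property.
\end{proof}

\begin{remark}
The method does not give unbounded gaps between sums of four $4$-full
numbers. These sums include the values of $x_1^4+x_2^4+64x_3^4+64x_4^4$.
This is one of the exceptional forms of \cite{Ghidelli}, for which the
local density of the class $0$ is at least $1$ to every odd squarefree
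modulus.
\end{remark}

\appendix
\section{Table of parameters}
\label{table}
In Sections \ref{sec2} and \ref{sec3} the gap length $K$ is large and
$\theta \in [1/4,1/3)$ is fixed. The other parameters are
\begin{align*}
  L &= \log K, & R &= (KL)^{1/\theta},\\
  \cD &= \{e \in \N \text{ cubefree} : \rad(e) \le R\}, &
  B &= (\#\cD)^{1/2},\\
  \cP &= \{Z<p \le 2Z : p \equiv 1 \ (\mathrm{mod}\ 3)\}, &
  D &= \exp(20LB),
\end{align*}
where $Z=\exp(B(\log B)^4)$ for Theorem \ref{main} and $Z=(B\log B)^8$ for
Theorem \ref{grh}. The functions on $\cP$ are
\[
  S(p)=\sum_{e \in \cD}t_e(p), \qquad
  g(p)=\frac LB\big(B+S(p)\big)^2, \qquad
  \rho_p=\frac{p^{3/2}\,g(p)\log p}{(p-1)Z}.
\]

\end{document}
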